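\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb F}

\title[On vanishing Fermat quotients]{A note on vanishing Fermat quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell_p$ be the least positive integer $n$ with $n^{p-1}\not\equiv 1 \pmod{p^2}$. We prove that $\ell_p\leq(\log p)^{\frac{542}{301}+o(1)}$ as $p\to\infty$ through the primes, which lowers the exponent from $1.8244\ldots$ to $1.8006\ldots$. The main step is a bound, sharp up to one logarithm, for the number of solutions of $x_1+x_2+x_3=x_4+x_5+x_6$ in $p$th powers modulo $p^2$.
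\end{abstract}

\maketitle

\section{Introduction}
For an odd prime $p$ and an integer $n$ not divisible by $p$, the Fermat quotient $q(n)=q_p(n)$ is the residue of $(n^{p-1}-1)/p$ in $\F_p$. It vanishes exactly when $p$ is a Wieferich prime to the base $n$. We write $\ell_p$ for the least positive $n$ with $q(n)\neq0$.

How large can $\ell_p$ be? The question comes up in the first case of Fermat's Last Theorem and in tests for squarefreeness, and $\ell_p$ is expected to be very small.
\begin{conjecture}[Granville \cite{g}]
We have $\ell_p=o((\log p)^{\frac14})$.
\end{conjecture}

By counting smooth numbers below $p^2$, Lenstra \cite{len} obtained $\ell_p\ll(\log p)^2$. This is also the bound that the Generalized Riemann Hypothesis gives. Bourgain, Ford, Konyagin and Shparlinski \cite{bfks} were the first to get below the exponent $2$. They used the estimate of Heath-Brown and Konyagin \cite{hk} for the fourth moment of Heilbronn's exponential sum to reach $\frac{463}{252}+o(1)=1.8373\ldots+o(1)$. Later progress came from better bounds for the same moment. Shkredov \cite{s1} obtained $\frac{7829}{4284}=1.8274\ldots$, and the estimate of Shkredov, Solodkova and Vyugin \cite{ssv} yields $\frac{5977}{3276}=1.8244\ldots$, the best exponent we know of.

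Here we work with the sixth moment and prove that
$$\ell_p\leq(\log p)^{\frac{542}{301}+o(1)}=(\log p)^{1.8006\ldots+o(1)}.$$
The conjecture itself remains open. We also improve the results of Shparlinski on the value set of Fermat quotients \cite{shp1} and on the Ihara sum \cite{shp2}.

\section{Statement of Main Results}
Implied constants may depend on the small positive parameters $\epsilon$ and $\eta$, and are otherwise absolute. Let $R=\mathbb Z/p^2\mathbb Z$. The Fermat quotient is a homomorphism from $R^*$ onto $\F_p$, with kernel
$$\Gamma=\{x^p:x\in R^*\}.$$
This subgroup has order $p-1$ and contains $-1$. Reduction modulo $p$ maps each coset of $\Gamma$ bijectively onto $\F_p^*$.

Put $e_{p^2}(x)=e^{2\pi i x/p^2}$ and
$$S(a)=\sum_{x\in\Gamma}e_{p^2}(ax),$$
so that $S(a)+1$ is Heilbronn's sum. For $a\in R^*$ the value $S(a)$ depends only on $c=q(a)$, and we denote it by $S_c$. Heath-Brown \cite{hb} gave the first nontrivial estimate for these sums. The strongest bounds so far are the following.
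\begin{theorem}[\cite{s2}, \cite{ssv}]\label{known}
We have
$$\max_{c\in\F_p}|S_c|\ll p^{\frac56}\log^{\frac16}p
\qquad\text{and}\qquad
\sum_{c\in\F_p}|S_c|^4\ll p^{\frac{45}{13}}\log^{\frac{14}{13}}p.$$
\end{theorem}

Both rest on a third moment estimate for $|\Gamma\cap(\Gamma+s)|$, of the kind introduced by Schoen and Shkredov \cite{ss}. That estimate concerns the truncated logarithm
$$f(X)=X+\frac{X^2}2+\dots+\frac{X^{p-1}}{p-1}\in\F_p[X].$$
Let $G=\{(x,f(x)):x\in\F_p\setminus\{0,1\}\}$, and for a line $L$ in $\F_p^2$ put $\nu(L)=|G\cap L|$. The estimate says that $\sum\nu(L)^3\ll p^2\log p$ when $L$ runs over a certain pencil. Combining Stepanov's method with the recent incidence theorem of Lewko \cite{lew}, we get the same bound for the sum over all lines.
\begin{lemma}\label{triples}
Summing over all nonvertical lines in $\F_p^2$, we have
$$\sum_L\nu(L)^3\ll p^2\log p.$$
\end{lemma}

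For subgroups of $\F_p^*$, Murphy, Rudnev, Shkredov and Shteinikov \cite{mrss} showed how to pass from collinear triples to the sixth moment. We adapt their argument to $\Gamma$.
\begin{theorem}\label{sixth}
We have
$$\sum_{c\in\F_p}|S_c|^6\ll p^5\log p.$$
Consequently the equation $x_1+x_2+x_3=x_4+x_5+x_6$ has $O(p^4\log p)$ solutions in $\Gamma$, and $|\Gamma+\Gamma+\Gamma|\gg p^2/\log p$.
\end{theorem}

By the Cauchy--Schwarz inequality the equation has at least $(p-1)^6/p^2$ solutions, so the count is sharp apart from the logarithm. A single term of the sum already gives the first bound of Theorem \ref{known}, whereas the two bounds of that theorem together give only $p^{\frac{200}{39}+o(1)}$ for the sixth moment.
\begin{remark}
The preprint \cite{cnv} on twisted $L$-values also refers to both \cite{hb} and \cite{lew}. We have not been able to compare its auxiliary estimates with Lemma \ref{triples} and Theorem \ref{sixth}.
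\end{remark}

To apply Theorem \ref{sixth} we need to know that small integers seldom share a Fermat quotient. For $H\geq1$ define
$$J(H)=|\{(a,b):1\leq a,b\leq H,\ p\nmid ab,\ q(a)=q(b)\}|,$$
and let $M(H)$ be the number of these pairs with $\gcd(a,b)=1$. The case $\theta=0$, $z=1$ of the next lemma, in which the hypothesis always holds, is due to Bourgain, Konyagin and Shparlinski \cite{bks}. The point of the general case is that a lower bound for $M$ at all scales improves the upper bound.
\begin{lemma}\label{fractions}
Let $0\leq\theta\leq\frac12$ and $z\geq1$, and suppose that $M(Z)\geq(Z/z)^{2\theta}$ for $1\leq Z\leq p$. Put $\kappa=\frac{1-2\theta}{2-2\theta}$. Then for every integer $k\geq1$ and $1\leq H\leq p^{\frac1k}$,
$$M(H)\leq J(H)\ll zHp^{\frac{\kappa}{k(k+1)}+\eta}.$$
\end{lemma}

The following counting lemma uses the scheme of \cite{bfks}, with the sixth moment in place of the fourth.
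\begin{lemma}\label{intervals}
Let $1\leq K<p$ be an integer, let $c\in\F_p$, and let $I$ be a set of $X\leq p^2$ consecutive integers. The number of $n\in I$ with $p\nmid n$ and $q(n)=c$ is
$$\frac{X(p-1)}{p^2}+O\left(\frac pK+\Big(\frac1K+\frac X{p^2}\Big)\big(K^4J(K)p^5\log p\big)^{\frac16}\right).$$
\end{lemma}

Shparlinski \cite{shp1} proved that the first $p^{\frac{463}{252}+o(1)}$ Fermat quotients take every value. Our two lemmas lower this exponent to $\frac{541}{300}=1.8033\ldots$.
\begin{theorem}\label{values}
Let $p^{\frac{541}{300}+\epsilon}\leq X\leq p^2$. On any $X$ consecutive integers, the Fermat quotient takes each value in $\F_p$ exactly $(1+O(p^{-\epsilon/4}))X/p$ times.
\end{theorem}
\begin{proof}
Take $K=\lfloor p^{\frac{59}{300}-\frac\epsilon2}\rfloor$. Lemma \ref{fractions} with $\theta=0$, $z=1$ and $k=5$ gives $J(K)\log p\ll Kp^{\frac1{60}+\epsilon}$, so that $K^4J(K)p^5\log p\ll p^{6-\frac{3\epsilon}2}$. Since $1/K\ll p^{-\epsilon/2}X/p^2$, the claim follows from Lemma \ref{intervals}.
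\end{proof}

We now come to the main theorem. For $z<p$ let $Q(z)$ be the number of primes $\ell\leq z$ with $q(\ell)=0$.
\begin{theorem}\label{main}
Let $0<\epsilon<\frac12$ and let $p$ be large in terms of $\epsilon$. If $\log p\leq z\leq p^{\epsilon/2}$, then
$$Q(z)<z^{\frac{241}{542}+\epsilon}\log p.$$
In particular,
$$\ell_p\leq(\log p)^{\frac{542}{301}+o(1)}.$$
\end{theorem}
\begin{proof}
Put $\theta=\frac{241}{542}$ and suppose that $Q(z)\geq z^{\theta+\epsilon}\log p$. Among the primes counted by $Q(z)$ choose two disjoint sets, each of size $m=\lceil\frac13z^{\theta+\epsilon}\log p\rceil$.

Let $z\leq Z\leq p^2$ and $j=\lfloor\log Z/\log z\rfloor$. Then $1\leq j\leq2\log p/\log\log p\leq\frac13\log p$. The products of $j$ distinct primes from one of the two sets are at most $Z$, have vanishing Fermat quotient, and number
\begin{equation}\label{lower}
\binom mj\geq\Big(\frac mj\Big)^j\geq z^{(\theta+\epsilon)j}\geq(Z/z)^{\theta+\epsilon}.
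\end{equation}
Pairing a product from the first set with one from the second shows that $M(Z)\geq(Z/z)^{2\theta}$. For $1\leq Z<z$ this inequality holds because $M(Z)\geq1$.

We may therefore apply Lemma \ref{fractions} with $\kappa=\frac{30}{301}$ and $k=5$. For $K=\lfloor p^{\frac{60}{301}}\rfloor$ it gives
$$K^4J(K)p^5\log p\ll zK^5p^{5+\frac1{301}+\epsilon}\leq zp^{6+\epsilon}.$$
Let $X=\lfloor p^{\frac{542}{301}}\rfloor$. The quantities $X/p$, $p/K$ and $X^\theta$ all have order $p^{\frac{241}{301}}$. So by Lemma \ref{intervals} there are $O(z^{\frac16}p^{\frac\epsilon6}X^\theta)$ integers $1\leq n\leq X$ with $q(n)=0$. By (\ref{lower}) there are at least $X^{\theta+\epsilon}/z$ of them. Hence
$$X^\epsilon\ll z^{\frac76}p^{\frac\epsilon6}\leq p^{\epsilon},$$
which is false for large $p$. This proves the first assertion.

Now fix $\alpha>\frac{542}{301}=\frac1{1-\theta}$, and choose $\epsilon$ so small that $\beta=\theta+\epsilon+\frac1\alpha<1$. Then
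\begin{equation}\label{sparse}
Q(z)\leq z^\beta\qquad\text{for }(\log p)^\alpha\leq z\leq p^{\epsilon/2}.
\end{equation}
When $z=(\log p)^\alpha$ and $p$ is large, this is less than the number of primes up to $z$. Thus $\ell_p\leq(\log p)^\alpha$.
\end{proof}

The sum in the next corollary arose in Ihara's work on Euler--Kronecker constants \cite{ih}. Shparlinski \cite{shp2} proved the same inequality with the constant $\frac{463}{252}$.
\begin{corollary}
With $\Lambda$ the von Mangoldt function,
$$\sum_{n<p,\ q(n)=0}\frac{\Lambda(n)}n\leq\Big(\frac{542}{301}+o(1)\Big)\log\log p.$$
\end{corollary}
\begin{proof}
Take $\alpha$ and $\epsilon$ as in (\ref{sparse}). For $p^{\epsilon/2}\leq z<p$ choose $k$ with $p^{\frac1{k+1}}<z\leq p^{\frac1k}$. The unconditional case of Lemma \ref{fractions}, with $\eta=\epsilon/8$, gives
$$Q(z)^2\leq J(z)\ll z^{1+\frac1{2k}}p^{\frac\epsilon8}\leq z^{\frac74}.$$
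By this bound, (\ref{sparse}) and partial summation, the primes above $(\log p)^\alpha$ contribute $O_\alpha(1)$ to the sum. The higher prime powers contribute $O(1)$. The remaining primes contribute at most $\alpha\log\log p+O(1)$ by Mertens' theorem.
\end{proof}

\section{Some Preliminary Lemmas}
The first tool is the Szemer\'edi--Trotter theorem in $\F_p^2$. A bound of the same shape was found independently by Miao and Xie \cite{mx}.
\begin{lemma}[Lewko {\cite[Theorem 1]{lew}}]\label{incidence}
The number of incidences between $m$ points and $n$ lines in $\F_p^2$ is at most $3(mn)^{\frac23}+m+n+2mn/p$.
\end{lemma}

We use the Erd\H os--Tur\'an inequality in the following form.
\begin{lemma}[{\cite[Chapter 1, Theorem 1]{mont}}]\label{et}
Let $u_1,\dots,u_N\in\mathbb R/\mathbb Z$ and let $K\geq1$ be an integer. The number of $u_i$ in a closed arc of length $\lambda$ is
$$\lambda N+O\Big(\frac NK+\Big(\frac1K+\lambda\Big)\sum_{a=1}^K\Big|\sum_{i=1}^Ne^{2\pi\sqrt{-1}\,au_i}\Big|\Big).$$
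\end{lemma}

The height of a positive fraction $a/b$ in lowest terms is $\max\{a,b\}$. We include a proof of the next lemma for the reader's convenience.
\begin{lemma}[Bourgain, Konyagin and Shparlinski \cite{bks}]\label{products}
If $\mathcal A$ and $\mathcal B$ are sets of positive fractions of height at most $H$, then $|\mathcal A\mathcal B|\gg H^{-\eta}|\mathcal A||\mathcal B|$.
\end{lemma}
\begin{proof}
We may assume that $H$ is large and that the sets are nonempty. All fractions are written in lowest terms. Let $\mathcal A_{r,s}=\{a/b\in\mathcal A:r\mid a,\ s\mid b\}$, choose $r,s$ to maximize $(rs)^\eta|\mathcal A_{r,s}|$, and put $\mathcal A'=(s/r)\mathcal A_{r,s}$. Then
$$|\mathcal A'|\geq H^{-2\eta}|\mathcal A|\qquad\text{and}\qquad|\mathcal A'_{u,v}|=|\mathcal A_{ru,sv}|\leq(uv)^{-\eta}|\mathcal A'|.$$
For $a/b\in\mathcal A'$ and $c/d\in\mathcal B$ let $g=\gcd(ac,bd)=\gcd(a,d)\gcd(b,c)$. Given $c/d$, at most $\tau(c)\tau(d)H^{-\eta^2}|\mathcal A'|\leq\frac12|\mathcal A'|$ fractions $a/b$ have $g>H^\eta$. For the other pairs, $g$ and the value of $ac/bd$ determine the integers $ac$ and $bd$, and hence determine the pair up to $O(H^\eta)$ choices. Therefore $|\mathcal A\mathcal B|\geq|\mathcal A'\mathcal B|\gg H^{-4\eta}|\mathcal A||\mathcal B|$, which suffices as $\eta$ is arbitrary.
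\end{proof}

\begin{lemma}[Heath-Brown \cite{hb}]\label{nonzero}
Let $F\in\F_p[X,Y]$ be nonzero, with $\deg_XF<A$ and $\deg_YF<B$. If $AB\leq p$, then $X^p$ does not divide $F(X,f(X))$.
\end{lemma}

Our last lemma is the Stepanov argument of \cite{hb}, \cite{hk} and \cite{ssv}, written out for an arbitrary small family of lines.
\begin{lemma}\label{stepanov}
If $1\leq s\leq p^{\frac12}$, then a union of $s$ nonvertical lines contains $O((ps)^{\frac23})$ points of $G$.
\end{lemma}
\begin{proof}
Let $p$ be large, and put $B=\lceil(ps)^{\frac13}\rceil$, $A=\lfloor p/B\rfloor$ and $T=\lfloor A/10\rfloor$. Then $B\leq2A$ and $sA\leq B^2$. Consider the polynomials $\Phi\in\F_p[X,Y,Z]$ of degree less than $A$ in $X$ and less than $B$ in each of $Y$ and $Z$. Write $\Psi(X)=\Phi(X,f(X),X^p)$, and define the derivations
$$\delta=X(1-X)\frac d{dX},\qquad D=X(1-X)\frac\partial{\partial X}+(X-Z)\frac\partial{\partial Y}.$$
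Since $\delta f=X-X^p$, we have $\delta^j\Psi=(D^j\Phi)(X,f(X),X^p)$ for all $j\geq0$.

For each of our lines $Y=aX+b$ and each $0\leq j<T$, we require $(D^j\Phi)(X,aX+b,X)$ to be the zero polynomial. As $D$ raises total degrees by at most one, this polynomial has degree less than $A+2B+T\leq6A$. We have thus imposed at most $6sTA<sA^2\leq AB^2$ homogeneous linear conditions on the $AB^2$ coefficients of $\Phi$, and some $\Phi\neq0$ satisfies them all. Applying Lemma \ref{nonzero} to the coefficient of the lowest power of $Z$ occurring in $\Phi$, we see that $\Psi\neq0$.

If $(x,f(x))\in G$ lies on one of the lines, then $(\delta^j\Psi)(x)=(D^j\Phi)(x,ax+b,x)=0$ for $0\leq j<T$. Because $x(1-x)\neq0$ and $T<p$, it follows that $x$ is a root of $\Psi$ of multiplicity at least $T$. Since $\deg\Psi\leq3pB$, the number of such $x$ is at most $3pB/T\ll B^2\ll(ps)^{\frac23}$.
\end{proof}

\section{Collinear Triples: Proof of Lemma \ref{triples}}
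Let $s_k$ be the number of nonvertical lines $L$ with $\nu(L)\geq k$. As $\sum_L\nu(L)^3\leq\sum_{k=1}^p3k^2s_k$, it is enough to prove
\begin{equation}\label{rich}
s_k\ll p^2k^{-3}.
\end{equation}
This is clear for $k<6$, there being $p^2$ nonvertical lines in all. For $k\geq6$, Lemma \ref{incidence} gives $ks_k\leq3(ps_k)^{\frac23}+p+3s_k$, and so
$$\tfrac12ks_k\leq3(ps_k)^{\frac23}+p.$$
Hence either (\ref{rich}) holds or $s_k\leq4p/k$. The second alternative also implies (\ref{rich}) when $k\leq4p^{\frac12}$.

In the remaining case we have $s_k<p^{\frac12}<k$. Two lines meet in at most one point, so the union of our $s_k$ lines contains at least $ks_k-\binom{s_k}2\geq\frac12ks_k$ points of $G$. Lemma \ref{stepanov} now gives $ks_k\ll(ps_k)^{\frac23}$, which is (\ref{rich}). \qed

\section{Sixth Moment Bound: Proof of Theorem \ref{sixth}}
Let $V=\{1-x:x\in\Gamma,\ x\neq1\}$, a subset of $R^*$. We first bound its multiplicative energy
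$$E^\times(V)=|\{(v_1,v_2,v_3,v_4)\in V^4:v_1v_2=v_3v_4\}|=\sum_{\lambda\in R^*}r(\lambda)^2,$$
where $r(\lambda)$ counts the pairs $x,y\in\Gamma\setminus\{1\}$ with $1-x=\lambda(1-y)$.

Let $W$ be the set of $\mu\in R$ for which $\mu$ and $1-\mu$ are both units. The binomial theorem gives $1-\mu^p-(1-\mu)^p=pf(\mu)$ in $R$, and $u^p=u+puq(u)$ for every unit $u$. Hence for $\mu\in W$ we have, in $\F_p$,
$$f(\mu)=-\mu q(\mu)-(1-\mu)q(1-\mu).$$
In other words, the point of $G$ with abscissa $\mu\bmod p$ lies on the line
$$L_\mu:\quad Y=-q(\mu)X-q(1-\mu)(1-X).$$
This line determines $q(\mu)$, and $\mu$ is determined by $q(\mu)$ and $\mu\bmod p$. So for every line $L$,
\begin{equation}\label{fibre}
|\{\mu\in W:L_\mu=L\}|\leq\nu(L).
\end{equation}

Suppose that $(x,y)$ is counted by $r(\lambda)$. If $\lambda\equiv1\pmod p$, then $x\equiv y\pmod p$, whence $x=y$ and $\lambda=1$. Otherwise $\lambda\in W$. In this case put $\mu=\lambda y/x$, so that $1-\mu=(1-\lambda)/x$. Then $\mu\in W$ and $L_\mu=L_\lambda$, and for fixed $\lambda$ the element $\mu$ determines $x$ and $y$. By (\ref{fibre}) we get $r(\lambda)\leq\nu(L_\lambda)$. Using (\ref{fibre}) once more, together with Lemma \ref{triples},
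\begin{equation}\label{energy}
E^\times(V)\leq p^2+\sum_{\lambda\in W}\nu(L_\lambda)^2\leq p^2+\sum_L\nu(L)^3\ll p^2\log p.
\end{equation}

Next, the map $(x,y,z)\mapsto(zx,zy,-zxy)$ is a bijection of $\Gamma^3$, with inverse $(u,v,w)\mapsto(-w/v,-w/u,-uv/w)$. Since $zx+zy-zxy=z-z(1-x)(1-y)$, we obtain
$$S(a)^3=\sum_{z\in\Gamma}e_{p^2}(az)\big(2p-3+U(az)\big),\qquad U(b)=\sum_{v,v'\in V}e_{p^2}(-bvv'),$$
where $2p-3$ is the number of pairs $(x,y)$ with $x=1$ or $y=1$. By Cauchy--Schwarz,
$$|S(a)|^6\leq8p^4+2p\sum_{z\in\Gamma}|U(az)|^2.$$
Let $a$ run over representatives of the $p$ cosets of $\Gamma$ in $R^*$. Then $az$ runs once over $R^*$, so Parseval's identity and (\ref{energy}) give
$$\sum_{c\in\F_p}|S_c|^6\leq8p^5+2p\sum_{b\in R}|U(b)|^2=8p^5+2p^3E^\times(V)\ll p^5\log p.$$

Finally, $S(a)=-1$ when $a\in R$ is a nonzero multiple of $p$. The number of solutions of $x_1+x_2+x_3=x_4+x_5+x_6$ in $\Gamma$ is therefore
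$$\frac1{p^2}\sum_{a\in R}|S(a)|^6\leq p^4+1+\frac1p\sum_{c\in\F_p}|S_c|^6\ll p^4\log p.$$
This number is at least $(p-1)^6/|\Gamma+\Gamma+\Gamma|$, which gives the last assertion. \qed

\section{Fractions of Small Height: Proof of Lemma \ref{fractions}}
The quantity $M(H)$ counts the positive fractions of height at most $H$ that reduce modulo $p^2$ to an element of $\Gamma$. Two such fractions with the same reduction differ by at least $p^2/H^2$. Counting those in $(0,1]$ and then their reciprocals, we find
\begin{equation}\label{trivial}
M(H)\leq2p+2H^2/p.
\end{equation}
Since $\Gamma$ is a group, Lemma \ref{products} gives, for every $\eta>0$,
\begin{equation}\label{super}
M(H_1)M(H_2)\ll p^\eta M(H_1H_2)\qquad(H_1,H_2\geq1,\ H_1H_2\leq p^2).
\end{equation}

We claim that
\begin{equation}\label{claim}
M(H)\ll zHp^{\frac\kappa{k(k+1)}+\eta}\qquad(1\leq H\leq p^{\frac1k}).
\end{equation}
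For $H\leq p^\eta$ this follows from $M(H)\leq H^2$. Otherwise $p^{\frac1{j+1}}<H\leq p^{\frac1j}$ for some integer $j$ with $k\leq j<1/\eta$. Repeated use of (\ref{super}), followed by (\ref{trivial}), shows that
$$M(H)^jM(p/H^j)\ll p^\eta M(p)\ll p^{1+\eta}$$
and
$$M(H)^{j+1}\ll p^\eta M(H^{j+1})\ll H^{2j+2}p^{\eta-1}.$$
By hypothesis $M(p/H^j)\geq z^{-1}(p/H^j)^{2\theta}$. Taking roots, we get the two bounds
$$\frac{M(H)}H\ll zp^\eta\Big(\frac{p^{1/j}}H\Big)^{1-2\theta}
\qquad\text{and}\qquad
\frac{M(H)}H\ll p^\eta\frac H{p^{1/(j+1)}}.$$
Raise the first to the power $1-\kappa$, raise the second to the power $\kappa$, and multiply. As $(1-2\theta)(1-\kappa)=\kappa$, the result is $M(H)/H\ll zp^{\frac\kappa{j(j+1)}+\eta}$. This proves (\ref{claim}).

A fraction of height $h$ accounts for at most $H/h$ of the pairs counted by $J(H)$. Splitting $h$ into dyadic ranges gives
$$J(H)\ll H\log p\,\max_{1\leq h\leq H}\frac{M(h)}h,$$
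and the lemma follows from (\ref{claim}) with $\eta/2$ in place of $\eta$. \qed

\section{Counting in Intervals: Proof of Lemma \ref{intervals}}
Choose $b\in R^*$ with $q(b)=c$, and write $I=\{N+1,\dots,N+X\}$. We must count those of the $p-1$ points $bx/p^2\in\mathbb R/\mathbb Z$, $x\in\Gamma$, that lie in the arc from $(N+\frac12)/p^2$ to $(N+X+\frac12)/p^2$. By Lemma \ref{et} their number is
$$\frac{X(p-1)}{p^2}+O\Big(\frac pK+\Big(\frac1K+\frac X{p^2}\Big)\sum_{a=1}^K|S(ab)|\Big).$$
Every $1\leq a\leq K$ is prime to $p$. Let $m(d)$ be the number of these $a$ with $q(ab)=d$, so that $\sum_dm(d)=K$ and $\sum_dm(d)^2=J(K)$. By H\"older's inequality and Theorem \ref{sixth},
\begin{align*}
\sum_{a=1}^K|S(ab)|=\sum_{d\in\F_p}m(d)|S_d|
&\leq\Big(\sum_dm(d)\Big)^{\frac23}\Big(\sum_dm(d)^2\Big)^{\frac16}\Big(\sum_d|S_d|^6\Big)^{\frac16}\\
&\ll\big(K^4J(K)p^5\log p\big)^{\frac16},
\end{align*}
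as required. \qed

\begin{thebibliography}{99}

\bibitem{bfks}
J. Bourgain, K. Ford, S. V. Konyagin and I. E. Shparlinski, \emph{On the divisibility of Fermat quotients}, Michigan Math. J. 59 (2010), 313--328.

\bibitem{bks}
J. Bourgain, S. V. Konyagin and I. E. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008), Art. ID rnn090; corrigenda, ibid. (2009), 3146--3147.

\bibitem{cnv}
\emph{Central nonvanishing of Dirichlet twists and stabilization in cyclotomic towers}, preprint, arXiv:2612.41574.

\bibitem{g}
A. Granville, \emph{Some conjectures related to Fermat's Last Theorem}, Number Theory, de Gruyter, 1990, 177--192.

\bibitem{hb}
D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, Analytic Number Theory, Vol. 2, Progr. Math. 139, Birkh\"auser, 1996, 451--463.

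\bibitem{hk}
D. R. Heath-Brown and S. V. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. 51 (2000), 221--235.

\bibitem{ih}
Y. Ihara, \emph{On the Euler--Kronecker constants of global fields and primes with small norms}, Algebraic Geometry and Number Theory, Progr. Math. 253, Birkh\"auser, 2006, 407--451.

\bibitem{len}
H. W. Lenstra, Jr., \emph{Miller's primality test}, Inform. Process. Lett. 8 (1979), 86--88.

\bibitem{lew}
M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, preprint, arXiv:2609.27023.

\bibitem{mx}
C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, preprint, arXiv:2609.35190.

\bibitem{mont}
H. L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conf. Ser. in Math. 84, Amer. Math. Soc., 1994.

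\bibitem{mrss}
B. Murphy, M. Rudnev, I. D. Shkredov and Yu. N. Shteinikov, \emph{On the few products, many sums problem}, J. Th\'eor. Nombres Bordeaux 31 (2019), 573--602.

\bibitem{ss}
T. Schoen and I. D. Shkredov, \emph{Additive properties of multiplicative subgroups of $\F_p$}, Q. J. Math. 63 (2012), 713--722.

\bibitem{s1}
I. D. Shkredov, \emph{On Heilbronn's exponential sum}, Q. J. Math. 64 (2013), 1221--1230.

\bibitem{s2}
\bysame, \emph{On exponential sums over multiplicative subgroups of medium size}, Finite Fields Appl. 30 (2014), 72--87.

\bibitem{ssv}
I. D. Shkredov, E. V. Solodkova and I. V. Vyugin, \emph{Intersections of multiplicative subgroups and Heilbronn's exponential sum}, arXiv:1302.3839.

\bibitem{shp1}
I. E. Shparlinski, \emph{On the value set of Fermat quotients}, Proc. Amer. Math. Soc. 140 (2012), 1199--1206.

\bibitem{shp2}
\bysame, \emph{On vanishing Fermat quotients and a bound of the Ihara sum}, Kodai Math. J. 36 (2013), 99--108.

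\end{thebibliography}
\end{document}
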